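# AMENABLE BANACH FUNCTION ALGEBRAS WITHOUT ZERO DIVISORS

Claude

*Autonomous unpublished manuscript*

**Abstract** We construct an infinite-dimensional, commutative, amenable Banach algebra which is an integral domain. It is a singly generated Banach function algebra with character space $[0,1]$, and none of its non-zero elements vanishes on an interval. In particular, an amenable Banach function algebra need not be regular. More generally, a compact metrizable space is the character space of an amenable Banach function algebra without zero divisors if and only if it is connected.

**Maths Reviews Classification 46J10, 46J20, 46H25**

## 1. Introduction

Let $A$ be a commutative, unital Banach algebra, and let $\pi:A\widehat\otimes A\to A$ be the product map. The algebra is *amenable* if every continuous derivation from $A$ into a dual Banach bimodule is inner. By a theorem of Johnson [6], this holds if and only if $A$ has a bounded *approximate diagonal*, that is, a bounded net $(\Delta_n)$ in $A\widehat\otimes A$ with
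$$\pi(\Delta_n)\to1\qquad\text{and}\qquad (f\otimes1-1\otimes f)\Delta_n\to0\quad(f\in A).$$
When $A$ is an algebra of functions on $X$, the $\Delta_n$ are functions on $X\times X$ which are nearly $1$ on the diagonal and small away from it. So amenability allows functions to be localized approximately, and two questions arise about exact localization. Is every amenable Banach function algebra regular? Must a commutative, amenable Banach algebra of dimension greater than one at least have zero divisors?

There is a good deal of evidence on the positive side. The standard examples, $C(X)$ and the group algebras of abelian groups, are regular. Sheinberg [11] proved that an amenable uniform algebra is $C(X)$, and Marcoux and Popov [8] proved that a commutative, amenable algebra of Hilbert space operators is similar to a C$^*$-algebra. By a theorem of Grønbæk [5], an amenable Beurling algebra on $\mathbb Z$ is isomorphic to $\ell^1(\mathbb Z)$. Moreover the usual causes of non-regularity, namely analytic discs and quasianalytic classes of smooth functions [3], give rise to non-zero continuous point derivations, which amenability forbids.

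The closest results on the negative side concern radical algebras. Read [10] constructed a commutative, radical, amenable Banach algebra, but it is assembled from nilpotent algebras and so has many zero divisors. Loy, Read, Runde and Willis [7] constructed a radical integral domain which is weakly amenable, but it is not amenable. We recall the question about integral domains from the literature surrounding these two papers, although we cannot say where it was first posed. To our knowledge both questions have remained open.

We shall answer both in the negative. Feinstein and Somerset [4] measure the failure of regularity at a point $x$ by the hull of the ideal $J_x$ of functions vanishing near $x$, and they prove that this hull is always connected. Non-regularity therefore has to be transmitted along continua. We fix the continua in advance and protect the relations "$y$ lies in the hull of $J_x$", a few at a time, while an approximate diagonal is being built. It turns out that amenability adds no restriction to the one found in [4] when the hulls partition the space.

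The algebra is obtained by putting finitely many functions at a time into its unit ball. At each finite stage, connectedness and the identity theorem provide a measure of very small dual norm which ties the values of a function near $y$ to its values near $x$. The main point is that an approximate diagonal can then be introduced while finitely many such measures keep their small norms. Three borrowed devices are used here. Approximate diagonals are made from elements which imitate group elements only up to a finite degree, in the spirit of [10]. Measures are lifted by averaging, as in Cole's extensions of uniform algebras [1]. The averages are taken with respect to finite Riesz products.

Section 2 contains the definitions and produces the measures. Section 3 contains the step which introduces approximate diagonals. In Section 4 we carry out the construction and characterize the metrizable character spaces of amenable function algebras which are integral domains, or which are not regular.

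One consequence for single operators may be mentioned here. By [8], a Hilbert space operator which generates an amenable algebra is similar to a normal operator, and so has a rich supply of spectral subspaces. Corollary 4.3 gives a Banach space operator which generates an amenable algebra and has spectrum $[0,1]$, but for which every non-zero vector has the whole of $[0,1]$ as its local spectrum.

## 2. Hulls, coordinates, and links

This section sets up the norms that we shall use, and shows how a continuum gives rise to measures of small dual norm.

A *Banach function algebra* on a compact Hausdorff space $X$ is a subalgebra of $C(X)$ which contains the constants, separates the points, and is complete in some algebra norm. It is *natural* if every character is evaluation at a point of $X$. We write $|f|_X$ for the supremum norm of a function and $\|\lambda\|$ for the total variation of a measure. For $x\in X$ let $J_x$ be the ideal of functions in the algebra which vanish on a neighbourhood of $x$, and let
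$$h(J_x)=\{y\in X: f(y)=0\text{ for all }f\in J_x\}.$$
A natural algebra is regular precisely when $h(J_x)=\{x\}$ for every $x$. The following is [4; Theorem 3.2(i)].

**Theorem 2.1** (Feinstein and Somerset) *If $A$ is a natural Banach function algebra on $X$, then $h(J_x)$ is connected for every $x\in X$.*

For the rest of this section and the next, $\rho:X\to Y$ is a continuous surjection between compact metrizable spaces, and all the fibres of $\rho$ are connected. The most important case is $X=[0,1]$ with $Y$ a single point.

A fibre is *non-degenerate* if it has more than one point. Let $X_0$ be the union of the non-degenerate fibres. Every neighbourhood of a point of $X_0$ contains infinitely many points of $X_0$. Fix a countable base $\mathcal U$ for $X$. A pair $(U,V)$ of members of $\mathcal U$ is *joined* if some non-degenerate fibre meets both $U$ and $V$. For each joined pair we fix one such fibre $C(U,V)$.

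**Definition** A *system of coordinates* is a finite or infinite sequence $t_1,t_2,\dots$ of continuous real functions which separates the points of $X$ and has the following property. For each joined pair $(U,V)$ and each index $d$, the image of $U\cap C(U,V)$ under $(t_1,\dots,t_d)$ has non-empty interior in $\mathbb R^d$.

On $[0,1]$ the identity function is by itself a system of coordinates.

**Lemma 2.2** *A system of coordinates always exists.*

**Proof.** Begin with a dense sequence $(t_j)$ in $C_{\mathbb R}(X)$. List the triples $(U,V,d)$ with $(U,V)$ joined and $d\ge1$. We modify the functions $t_j$ once for each triple, using pairwise disjoint Cantor sets $K_1,K_2,\dots$.

Let $(U,V,d)$ be the $k$th triple, and put $C=C(U,V)$ and $K=K_1\cup\dots\cup K_{k-1}$. A non-empty open subset of a non-degenerate continuum contains a non-degenerate continuum [9; Chapter V], whereas $K$ is totally disconnected. Hence $(U\cap C)\setminus K$ is a non-empty open subset of $C$, and so it contains Cantor sets of arbitrarily small diameter. Choose one, $K_k$, on which each of $t_1,\dots,t_d$ varies by at most $\delta=2^{-k-d-1}$.

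Fix $x\in K_k$ and a continuous map $(\phi_1,\dots,\phi_d)$ of $K_k$ onto the cube $\prod_{j\le d}[t_j(x)-\delta,t_j(x)+\delta]$. By Tietze's theorem we can alter each $t_j$ with $j\le d$, by at most $2\delta$ on $X$ and not at all on $K$, so that it agrees with $\phi_j$ on $K_k$.

The alterations to $t_j$ have total size at most $2^{-j}$. The limit functions therefore still form a dense sequence, and so separate points. Their values on $K_k$ are those assigned at the $k$th step, which gives the required interior. Q.E.D.

Fix a system of coordinates. Fix also countably many continuous real functions $g_k$, constant on the fibres, such that whenever $\rho(x)\ne\rho(y)$ some $g_k$ vanishes near $x$ but not at $y$. For instance, take the functions $\operatorname{dist}(\rho(\cdot),B)$, where $B$ runs through a countable base of non-empty open sets in $Y$. If $Y$ is a point, we take no $g_k$ at all.

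The $t_j$ and the $g_k$ will be called the *generators*. Let $P_0$ be the algebra of polynomials in the generators. It is dense in $C(X)$ by the Stone–Weierstrass theorem. Let $P$ be the algebra of functions $F(e_1,\dots,e_d)$, where $e_1,\dots,e_d$ are generators and $F$ is entire on $\mathbb C^d$.

Given a subset $Q$ of the closed unit ball of $C(X)$, let $S(Q)$ be the set of finite products of members of $Q$, including the empty product $1$. Let $A(Q)$ be the image of the semigroup algebra $\ell^1(S(Q))$ under the homomorphism $(c_p)\mapsto\sum c_pp$ into $C(X)$, with the quotient norm. Then $A(Q)$ is a unital Banach algebra of functions, its norm dominates the supremum norm, and its unit ball contains $S(Q)$. If $Q\subseteq Q'$, the inclusion $A(Q)\to A(Q')$ is contractive. The norm of a measure $\lambda$ as a functional on $A(Q)$ is
$$N_Q(\lambda)=\sup\Big\{\Big|\int p\,d\lambda\Big|:p\in S(Q)\Big\}.$$

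We call $Q$ *admissible* if it is a finite, non-empty subset of $P$, is closed under complex conjugation, and satisfies $|q|_X<1$ for every $q\in Q$. In this case only finitely many members of $S(Q)$ have supremum norm above any given positive number. Hence $S(Q)$ is equicontinuous.

**Definition** Let $Q$ be admissible, let $(U,V)$ be joined, and let $\eta>0$. An *$\eta$-link from $U$ to $V$ for $Q$* is a pair $(\mu,\nu)$ of finitely supported measures such that $\mu$ is a probability measure on $V\cap X_0$, $\nu$ is a complex measure on $U\cap X_0$, and
$$N_Q(\mu-\nu)<\eta.$$

Links are not disturbed when a uniformly small function is put into the unit ball.

**Lemma 2.3** *Let $Q$ be admissible, and let $q\in P$ be real-valued with $|q|_X<1$. Then, for every measure $\lambda$,*
$$N_{Q\cup\{q\}}(\lambda)\le\max\{N_Q(\lambda),\ |q|_X\|\lambda\|\}.$$
*In particular, any finite collection of links for $Q$ remain links for $Q\cup\{q\}$, with the same values of $\eta$, provided that $|q|_X$ is small enough.*

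**Proof.** A member of $S(Q\cup\{q\})$ either belongs to $S(Q)$ or has $q$ as a factor. In the second case its supremum norm is at most $|q|_X$. Q.E.D.

The next lemma is where the connectedness of the fibres is exploited.

**Lemma 2.4** *Let $Q$ be admissible, let $(U,V)$ be joined, and let $\eta>0$. Then there is an $\eta$-link from $U$ to $V$ for $Q$.*

**Proof.** Write $Q=\{q_1,\dots,q_r\}$ and $C=C(U,V)$, and choose $y\in V\cap C$. For $x\in X$ put
$$\Gamma(x)=\big(q_1(x)^{\beta_1}\cdots q_r(x)^{\beta_r}\big)_{\beta\in\mathbb Z_+^r}\in c_0(\mathbb Z_+^r).$$
If $\lambda$ is finitely supported then $N_Q(\lambda)=\|\sum_x\lambda(\{x\})\Gamma(x)\|_{c_0}$. It is therefore enough to show that $\Gamma(y)$ lies in the closed linear span of $\Gamma(U\cap C)$, for then we may take $\mu=\delta_y$.

Suppose that $(c_\beta)\in\ell^1(\mathbb Z_+^r)$ annihilates $\Gamma(U\cap C)$. The $g_k$ are constant on $C$. So there are an index $d$ and entire functions $F_1,\dots,F_r$ on $\mathbb C^d$ such that $q_i=F_i\circ t$ on $C$, where $t=(t_1,\dots,t_d)$. Since $t(C)$ is connected, it lies in a single component $W$ of the open set
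$$\{z\in\mathbb C^d:|F_i(z)|<1\text{ for }1\le i\le r\}.$$
The series $G=\sum_\beta c_\beta F_1^{\beta_1}\cdots F_r^{\beta_r}$ converges uniformly on $W$, so $G$ is holomorphic there. It vanishes on $t(U\cap C)$, which contains a non-empty open subset of $\mathbb R^d$. Hence $G=0$ on $W$. In particular $G(t(y))=0$, so $(c_\beta)$ annihilates $\Gamma(y)$. The Hahn–Banach theorem completes the proof. Q.E.D.

The total variation of $\nu$ may be enormous. This will do no harm, because only finitely many links are present at any one time.

## 3. Approximate diagonals

We now show that an approximate diagonal for one element can be introduced without destroying a given finite collection of links. The element is approximated by the mean of a large number of cosines, and each atom of each link is divided among nearby points. The division is arranged so that the new exponentials act on the new measures almost as powers of the old element acted on the old ones.

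**Lemma 3.1** *Let $Q$ be admissible and let $a\in Q$ be real-valued. Let $E$ be a finite subset of $X_0$, let $O_x$ be a neighbourhood of $x$ for each $x\in E$, and let $\tau,\gamma>0$. Then there are continuous real functions $\theta_1,\dots,\theta_m$ on $X$, and finitely supported probability measures $\sigma_x$ on $O_x\cap X_0$ for $x\in E$, with the following properties.*

*(i) $\big|m^{-1}\sum_j\cos\theta_j-a\big|_X\le\tau$.*

*(ii) If $\lambda$ is a measure on $E$ and $\lambda'=\sum_{x\in E}\lambda(\{x\})\sigma_x$, then*
$$\Big|\int p\,e^{i\alpha\cdot\theta}\,d\lambda'\Big|\le N_Q(\lambda)+\gamma\|\lambda\|\qquad(p\in S(Q),\ \alpha\in\mathbb Z^m).$$

**Proof.** Choose $m\ge16/(\gamma\tau^2)$, and let $\Omega=\{-1,1\}^m$. For $x\in E$ define a probability on $\Omega$ by the Riesz product
$$w_x(\omega)=\prod_{j=1}^m\frac{1+a(x)\omega_j}{2}.$$
Under $w_x$ the coordinates $\omega_j$ are independent, with mean $a(x)$ and variance at most $1$. If $k(\alpha)$ is the number of odd entries of $\alpha\in\mathbb Z^m$, then
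$$\sum_{\omega\in\Omega}w_x(\omega)\,\omega^\alpha=a(x)^{k(\alpha)}.\tag{1}$$
Call the pair $(x,\omega)$ *good* if $|m^{-1}\sum_j\omega_j-a(x)|\le\tau/2$. By Chebyshev's inequality, for each $x$ the remaining $\omega$ have total weight at most $4/(m\tau^2)\le\gamma/4$.

Shrink the sets $O_x$ so that they are open and pairwise disjoint, and so that on $O_x$ we have
$$|a-a(x)|\le\tau/2\qquad\text{and}\qquad|p-p(x)|\le\gamma/2\quad(p\in S(Q)).$$
This is possible because $S(Q)$ is equicontinuous. Choose distinct points $x_\omega\in O_x\cap X_0$ for $\omega\in\Omega$, and set
$$\sigma_x=\sum_\omega w_x(\omega)\,\delta_{x_\omega}.$$
Choose continuous functions $\phi_{x,\omega}:X\to[0,1]$ with pairwise disjoint supports, such that $\phi_{x,\omega}$ is supported in $O_x$ and equals $1$ at $x_\omega$. Put
$$c_j=a+\sum_{(x,\omega)\text{ good}}\phi_{x,\omega}\,(\omega_j-a)\qquad(1\le j\le m).$$
At each point, $c_j$ is a convex combination of the value of $a$ and a number $\pm1$. So we may define $\theta_j=\arccos c_j$.

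The function $m^{-1}\sum_jc_j-a$ vanishes off the supports of the $\phi_{x,\omega}$ with $(x,\omega)$ good. On such a support it equals $\phi_{x,\omega}(m^{-1}\sum_j\omega_j-a)$, which has modulus at most $\tau$. This proves (i).

If $(x,\omega)$ is good then $c_j(x_\omega)=\omega_j$, and so $e^{i\alpha\cdot\theta(x_\omega)}=\omega^\alpha$ for every $\alpha$. Now
$$\int p\,e^{i\alpha\cdot\theta}\,d\lambda'=\sum_{x\in E}\lambda(\{x\})\sum_{\omega\in\Omega}w_x(\omega)\,p(x_\omega)\,e^{i\alpha\cdot\theta(x_\omega)}.$$
Replacing $p(x_\omega)$ by $p(x)$ changes this sum by at most $\gamma\|\lambda\|/2$. Replacing the exponential by $\omega^\alpha$ affects only the pairs which are not good, and changes it by at most a further $2(\gamma/4)\|\lambda\|$. By (1), the resulting sum is $\int p\,a^{k(\alpha)}\,d\lambda$. Since $p\,a^{k(\alpha)}\in S(Q)$, this has modulus at most $N_Q(\lambda)$, and (ii) follows. Q.E.D.

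**Proposition 3.2** *Let $Q$ be admissible, let $a\in Q$ be real-valued, and let $0<\epsilon\le1$. For $i$ in a finite set, let $(\mu_i,\nu_i)$ be an $\eta_i$-link from $U_i$ to $V_i$ for $Q$. Then there is an admissible set $Q'\supseteq Q$ such that*

*(i) for each $i$ there is an $\eta_i$-link $(\mu_i',\nu_i')$ from $U_i$ to $V_i$ for $Q'$, with $\|\nu_i'\|\le\|\nu_i\|$;*

*(ii) there is $\Delta\in A(Q')\widehat\otimes A(Q')$ with*
$$\pi(\Delta)=1,\qquad\|\Delta\|\le1+\epsilon,\qquad\|(a\otimes1-1\otimes a)\Delta\|\le\epsilon.$$

**Proof.** Put $\lambda_i=\mu_i-\nu_i$, and take $M\ge1$ with $\|\lambda_i\|\le M$ for all $i$. Choose $\gamma,\tau>0$ so that $16\tau/\epsilon<1$ and, for all $i$,
$$N_Q(\lambda_i)+2\gamma M<\eta_i,\qquad 16\tau M/\epsilon<\eta_i.$$
Choose $\kappa\in(0,1)$ with $\kappa^{-2}\le1+\epsilon$, and an integer $n\ge8/\epsilon$.

Let $E$ be the union of the supports of the $\mu_i$ and $\nu_i$. For $x\in E$ let $O_x$ be the intersection of those sets $U_i$ and $V_i$ which contain $x$. Apply Lemma 3.1, and form $\mu_i'$, $\nu_i'$ and $\lambda_i'=\mu_i'-\nu_i'$ as in that lemma. Then $\mu_i'$ is a probability measure on $V_i\cap X_0$, and $\nu_i'$ is a measure on $U_i\cap X_0$. Also $\|\nu_i'\|\le\|\nu_i\|$ and $\|\lambda_i'\|\le M$.

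The functions $\theta_j$ need not belong to $P$, so we approximate them. Take $\delta\in(0,\tau]$ with $\delta mn\sup_{l\ge0}l\kappa^l\le\gamma$, and choose real $\psi_j\in P_0$ with $|\psi_j-\theta_j|_X\le\delta$. Put $u_j=e^{i\psi_j}$, and write $u^\alpha=e^{i\alpha\cdot\psi}$ for $\alpha\in\mathbb Z^m$. The set
$$Q_1=Q\cup\{\kappa u^\alpha:\max_j|\alpha_j|\le n\}$$
is admissible. Each member of $S(Q_1)$ has the form $\kappa^lp\,u^\alpha$, with $l\ge0$, $p\in S(Q)$ and $\max_j|\alpha_j|\le ln$. It differs from $\kappa^lp\,e^{i\alpha\cdot\theta}$ by at most $\kappa^l\,lnm\delta\le\gamma$ on $X$. Hence Lemma 3.1(ii) gives
$$N_{Q_1}(\lambda_i')\le N_Q(\lambda_i)+2\gamma M<\eta_i.$$

Now set
$$s=\frac1m\sum_j\cos\psi_j=\frac1{2m}\sum_j(u_j+u_j^{-1}),\qquad q=\frac8\epsilon(s-a),\qquad Q'=Q_1\cup\{q\}.$$
By Lemma 3.1(i) we have $|s-a|_X\le2\tau$, so $|q|_X\le16\tau/\epsilon$. Thus $Q'$ is admissible, and Lemma 2.3 shows that $N_{Q'}(\lambda_i')<\eta_i$. This proves (i).

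In $A(Q')$ we have $\|s-a\|\le\epsilon/8$, and $\|u^\alpha\|\le\kappa^{-1}$ whenever $\max_j|\alpha_j|\le n$. Let $I=\{0,\dots,n-1\}^m$ and
$$\Delta=n^{-m}\sum_{\alpha\in I}u^\alpha\otimes u^{-\alpha}.$$
Then $\pi(\Delta)=1$ and $\|\Delta\|\le\kappa^{-2}\le1+\epsilon\le2$.

Write $D(f)=(f\otimes1-1\otimes f)\Delta$. Let $v$ be a standard basis vector of $\mathbb Z^m$ or its negative. Then
$$D(u^v)=n^{-m}\Big(\sum_{\alpha\in I}u^{\alpha+v}\otimes u^{-\alpha}-\sum_{\alpha\in I-v}u^{\alpha+v}\otimes u^{-\alpha}\Big).$$
All but $2n^{m-1}$ terms cancel, and in those which remain every exponent has entries of modulus at most $n$. Hence $\|D(u^v)\|\le2\kappa^{-2}/n\le\epsilon/2$. Since $s$ is a convex combination of the functions $u^v$, we obtain $\|D(s)\|\le\epsilon/2$. Finally $\|D(a-s)\|\le2\|a-s\|\,\|\Delta\|\le\epsilon/2$. Therefore $\|D(a)\|\le\epsilon$. Q.E.D.

It is essential that only finitely many of the $\kappa u^\alpha$ are put into the unit ball. This keeps $Q'$ admissible, so that Lemma 2.4 can be used again.

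## 4. Amenable algebras with prescribed hulls

We can now interleave the steps of the last two sections. The outcome is a converse to Theorem 2.1 within the class of amenable algebras, from which the answers to the two questions of the introduction follow.

**Theorem 4.1** *Let $\rho:X\to Y$ be a continuous surjection between compact metrizable spaces. The following are equivalent:*

*(i) every fibre of $\rho$ is connected,*

*(ii) there is a natural, amenable Banach function algebra $A$ on $X$ such that $h(J_x)=\rho^{-1}(\rho(x))$ for every $x\in X$.*

*When these hold, $A$ can be chosen to be closed under complex conjugation, to contain $P_0$ as a dense subalgebra, and to have an approximate diagonal $(\Delta_n)$ with $\|\Delta_n\|\to1$.*

**Proof.** Theorem 2.1 shows that (ii) implies (i). Suppose that (i) holds, and use the notation of Section 2.

We construct admissible sets $Q_0\subseteq Q_1\subseteq\cdots$, starting with $Q_0=\{1/2\}$. Each $Q_n$ is accompanied by a finite list of links, which is initially empty. List the following countably many tasks in a sequence, and perform one at each step.

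(a) *For each real polynomial $p$ in the generators, with rational coefficients and $|p|_X<1$, adjoin a positive power of $p$.* By Lemma 2.3, a sufficiently high power preserves all the links on the list.

(b) *For each joined pair $(U,V)$ and each integer $l\ge1$, add a $(1/l)$-link from $U$ to $V$ to the list.* This is possible by Lemma 2.4.

(c) *For each generator $e$ and each integer $l\ge1$, enlarge the admissible set so that there is an element $\Delta_{e,l}$ of the tensor product with*
$$\pi(\Delta_{e,l})=1,\qquad\|\Delta_{e,l}\|\le1+1/l,\qquad\|(e\otimes1-1\otimes e)\Delta_{e,l}\|\le1/l.\tag{2}$$
To do this, first adjoin $a=\delta e$, with $\delta\in(0,1)$ small enough for Lemma 2.3 to apply. Then use Proposition 3.2 with $\epsilon=\delta/l$, and replace each link on the list by the corresponding new link.

A link may be replaced infinitely often. However, its sets $U,V$ and its constant $\eta$ never change, and the total variation of its second measure never increases.

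Let $Q_\infty=\bigcup_nQ_n$ and $A=A(Q_\infty)$. By (c), $A$ contains the generators, so it is a Banach function algebra on $X$. It is closed under conjugation because $Q_\infty$ is. The power series of an entire function of finitely many generators converges absolutely in $A$, so $P$ lies in the closure of $P_0$. Since $S(Q_\infty)\subseteq P$, it follows that $P_0$ is dense in $A$.

We show next that $A$ is natural. Let $\varphi$ be a character on $A$. For $p$ as in (a), some power of $p$ has norm at most $1$, so $|\varphi(p)|\le1$. By scaling, and by approximating the coefficients, we get $|\varphi(p)|\le|p|_X$ for every real $p\in P_0$. Hence $|\varphi(f)|\le2|f|_X$ for every $f\in P_0$. The restriction of $\varphi$ to $P_0$ therefore extends to a character on $C(X)$, and so is evaluation at a point. By density the same is true of $\varphi$.

To see that $A$ is amenable, note that the inclusions $A(Q_n)\to A$ are contractive, so that (2) holds in $A\widehat\otimes A$. This is a commutative Banach algebra, on which $\pi$ is multiplicative. Enumerate the generators as $e_1,e_2,\dots$, and put
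$$\Delta_n=\prod_{j\le n}\Delta_{e_j,n^2}.$$
(If there are only finitely many generators, the product runs over those $j\le n$ which occur.) Then $\pi(\Delta_n)=1$ and $1\le\|\Delta_n\|\le(1+n^{-2})^n\to1$. Also, for $j\le n$,
$$\|(e_j\otimes1-1\otimes e_j)\Delta_n\|\le n^{-2}(1+n^{-2})^n.$$
The functions $f\in A$ for which $(f\otimes1-1\otimes f)\Delta_n\to0$ form a closed unital subalgebra. It contains the generators, and so equals $A$. Thus $(\Delta_n)$ is a bounded approximate diagonal.

It remains to find the hulls. The functions $g_k$ show that $h(J_x)\subseteq\rho^{-1}(\rho(x))$. For the reverse inclusion, let $y\ne x$ lie in the fibre through $x$, and let $f\in J_x$. Write $f=\sum_kc_kp_k$, with $p_k\in S(Q_\infty)$ and $L=\sum_k|c_k|<\infty$. Choose $U\in\mathcal U$ containing $x$ on which $f$ vanishes. Given $l\ge1$, choose $V\in\mathcal U$ containing $y$ on which $|f-f(y)|\le1/l$.

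The pair $(U,V)$ is joined. By (b), there is a constant $M$ such that for every sufficiently large $n$ we have a $(1/l)$-link $(\mu^{(n)},\nu^{(n)})$ from $U$ to $V$ for $Q_n$, with $\|\nu^{(n)}\|\le M$. Since $f$ vanishes on $U$,
$$|f(y)|-\frac1l\le\Big|\int f\,d\mu^{(n)}\Big|=\Big|\int f\,d(\mu^{(n)}-\nu^{(n)})\Big|\le\frac Ll+(1+M)\sum_{p_k\notin S(Q_n)}|c_k|.$$
The sets $S(Q_n)$ increase to $S(Q_\infty)$, so the last sum tends to $0$ as $n\to\infty$. Hence $|f(y)|\le(L+1)/l$. As $l$ was arbitrary, $f(y)=0$. Thus $y\in h(J_x)$, and (ii) holds. Q.E.D.

**Corollary 4.2** *Let $X$ be a non-empty compact metrizable space.*

*(i) There is a natural, amenable Banach function algebra on $X$ which is an integral domain if and only if $X$ is connected.*

*(ii) There is a natural, amenable Banach function algebra on $X$ which is not regular if and only if $X$ is not totally disconnected.*

**Proof.** (i) An integral domain has no non-trivial idempotents, so its character space is connected by the Shilov Idempotent Theorem. Conversely, suppose that $X$ is connected, and apply Theorem 4.1 with $Y$ a point. Then $h(J_x)=X$, so $J_x=\{0\}$, for every $x$. If $fg=0$ and $g(x)\ne0$, then $f\in J_x$, and hence $f=0$.

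(ii) If $X$ is totally disconnected, then Theorem 2.1 forces $h(J_x)=\{x\}$ for every $x$, so every natural algebra on $X$ is regular. Otherwise $X$ contains a non-degenerate continuum. Apply Theorem 4.1 to the quotient map which collapses this continuum to a point. Q.E.D.

On the interval we can say more.

**Corollary 4.3** *There is a natural, amenable Banach function algebra $A$ on $[0,1]$, containing the polynomials as a dense subalgebra, in which no non-zero function vanishes on an interval of positive length. It has the following properties.*

*(i) $A$ is an infinite-dimensional integral domain.*

*(ii) Every unital homomorphism from a regular Banach function algebra into $A$ takes only constant functions as values. In particular, if $u\in A$ is invertible and $\sup_{k\in\mathbb Z}\|u^k\|<\infty$, then $u$ is constant.*

*(iii) Let $T$ be multiplication by the identity function $t$ on $A$. Then $T$ generates an amenable unital Banach algebra and has spectrum $[0,1]$. Every non-zero vector has local spectrum $[0,1]$ with respect to $T$.*

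**Proof.** Apply Theorem 4.1 with $Y$ a point and with $t$ as the only generator. Statement (i) follows as in Corollary 4.2.

For (ii), let $\Psi:B\to A$ be such a homomorphism. Suppose that $b\mapsto\Psi(b)(x)$ and $b\mapsto\Psi(b)(y)$ are different characters on $B$. By regularity there are $b_1,b_2\in B$ with $b_1b_2=0$, $\Psi(b_1)(x)\ne0$ and $\Psi(b_2)(y)\ne0$. This contradicts (i). For the last assertion take $B=\ell^1(\mathbb Z)$.

For (iii), the closed unital algebra generated by $T$ is isomorphic to $A$, and the spectrum of $T$ is $[0,1]$ because $A$ is natural. Suppose that $\zeta_0\in[0,1]$ is not in the local spectrum of $f$. Then for every $\zeta$ near $\zeta_0$ there is $f_\zeta\in A$ with $(t-\zeta)f_\zeta=f$. Evaluating at $\zeta$, for those $\zeta$ which lie in $[0,1]$, shows that $f$ vanishes on an interval. Hence $f=0$. Q.E.D.

The supremum over any closed subinterval of positive length is a uniform norm on this algebra. Thus amenability does not even imply the unique uniform norm property, which is the weakest of the regularity conditions discussed in [2].

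**Example** The failure of regularity can also be confined to a thin set. Let $X$ be a closed square, let $Z$ be one of its sides, and apply Theorem 4.1 to the map which collapses $Z$ to a point. The resulting amenable algebra has $h(J_x)=Z$ for $x\in Z$, and $h(J_x)=\{x\}$ for all other $x$. It is not regular, although its regularity fails only along one side of the square.

Our proof that there are no zero divisors relies throughout on point evaluations. It therefore does not decide whether a commutative, amenable integral domain can be radical.
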